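\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\D{\mathbb D}
\newcommand\Half{\mathbb H}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Prob{\mathbf P}
\newcommand\Q{\mathbf Q}
\newcommand\E{\mathbf E}
\newcommand\p\partial
\newcommand\ol\overline
\newcommand\sm\setminus
\newcommand\SLEk{SLE$_\kappa$}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\size{size}

\title{Sharp escape estimates for SLE with $\kappa<8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the probability that a chordal, radial or two-sided radial \SLEk\ curve, having come near its target, later travels far from it. The bounds hold for all $\kappa<8$, do not depend on the past of the curve, and have the optimal order. They were previously known for $\kappa\le4$. We also find the optimal bounds for chordal and radial SLE with any number of force points, with spiraling allowed in the radial case.
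\end{abstract}

\section{Introduction}

In this paper we determine how likely a Schramm--Loewner evolution (\SLEk) is, in the worst case, to escape from a neighborhood of its target. The worst case is taken over everything that the curve did before entering the neighborhood. Estimates of this kind can be applied at stopping times, and they have been used to study length-biased SLE \cite{Field} and large deviations \cite{AP,PW}.

Convergence of the curve to its target was proved in \cite{RS} for chordal SLE, in \cite{Lcont} for radial and two-sided radial SLE, and in \cite{MS4} for radial SLE$^\mu_\kappa(\rho)$. Field and Lawler \cite{FL} obtained sharp uniform escape estimates for the first three processes when $\kappa\le4$, and left open whether the estimate holds when $4<\kappa<8$. In that range, the crossing condition of Kemppainen and Smirnov \cite{KS} gives a power law for chordal SLE with an unspecified exponent. Later work has controlled the constants as $\kappa\to0$ \cite{AP,PW}, has given return estimates suited to this limit for force points and for multiradial SLE \cite{AHP,CHW}, and has proved transience of radial SLE with several nonnegative weights \cite{HPW}.

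We now state our results. Throughout, $0<\kappa<8$ and $a=2/\kappa$. As in \cite{FL}, we let $\Half$ be the upper half-plane and write
\[
\D_r=\{z:|z|<e^{-r}\},\qquad C_r=\p\D_r,\qquad \D=\D_0,\qquad C=C_0 .
\]
For a curve $\gamma$ we let $\gamma_t=\gamma[0,t]$ and $\tau_r=\inf\{t:\gamma(t)\in C_r\}$.

\begin{theorem}\label{thm1}
For every $0<\kappa<8$ there is $c<\infty$ such that chordal \SLEk\ from $0$ to $\infty$ in $\Half$ satisfies, for all $r>0$,
\[
\Prob\{\gamma[\tau_0,\infty)\cap C_r\ne\emptyset\mid\gamma_{\tau_0}\}\le c\,e^{-r(4a-1)}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
For every $0<\kappa<8$ there is $c<\infty$ with the following property. Let $\gamma$ be radial \SLEk\ from $1$ to $0$ in $\D$, or two-sided radial \SLEk\ from $1$ through $0$ to any other point of $C$, stopped at $0$. Then for all $0<s<r$,
\[
\Prob\{\gamma[\tau_r,\infty)\cap C_s\ne\emptyset\mid\gamma_{\tau_r}\}\le c\,e^{-(r-s)(4a-1)/2}.
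\]
\end{theorem}

This is the whole range, since for $\kappa\ge8$ the curve is space-filling.

Both theorems are special cases of a result for SLE with boundary force points of weights $\underline\rho=(\rho_1,\dots,\rho_n)$ and, in the radial case, a spiraling rate $\mu\in\R$. The definitions are recalled in Section~\ref{defs}. A \emph{partial sum} is the total weight of the first $k\ge0$ force points met when following the boundary from the starting point in one of the two directions. (In the chordal case we stop at $\infty$.) Let $\rho_*\le0$ be the least partial sum. We always assume that
\begin{equation}\label{admissible}
\rho_*>\max\{-2,\ \kappa/2-4\},
\end{equation}
which is the usual condition for the curve to continue for all time without filling a boundary arc. Let
\[
\nu(\rho)=4a-1+a\rho=\frac{2\rho+8-\kappa}{\kappa},\qquad
\beta(\rho)=\Bigl(1+\frac\rho2\Bigr)\,\nu(\rho).
\]
Then $0<\beta(\rho_*)\le\nu(\rho_*)$, and $\beta(0)=\nu(0)=4a-1$.

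\begin{theorem}\label{thm3}
Under \eqref{admissible} there is $c=c(\kappa,\mu,\underline\rho)<\infty$ such that the following hold for all positions of the force points.
\begin{itemize}
\item For chordal \SLEk$(\underline\rho)$ from $0$ to $\infty$ in $\Half$ and $r>0$,
\[
\Prob\{\gamma[\tau_0,\infty)\cap C_r\ne\emptyset\mid\gamma_{\tau_0}\}\le c\,e^{-r\,\nu(\rho_*)}.
\]
\item For radial SLE$^\mu_\kappa(\underline\rho)$ from $1$ to $0$ in $\D$ and $0<s<r$,
\[
\Prob\{\gamma[\tau_r,\infty)\cap C_s\ne\emptyset\mid\gamma_{\tau_r}\}\le c\,e^{-(r-s)\,\beta(\bar\rho\wedge0)/2},
\]
where $\bar\rho=\rho_1+\dots+\rho_n$.
\end{itemize}
\end{theorem}

Two-sided radial SLE is the radial case with $\mu=0$ and one force point of weight $2$. Each curve of a multiradial SLE is a radial SLE$^\mu_\kappa(2,\dots,2)$ \cite{HPW}, so it also has exponent $(4a-1)/2$.

The domain Markov property defines the conditional probabilities above for every simple initial segment. In this sense all of the estimates are sharp.

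\begin{theorem}\label{thm4}
Fix parameters satisfying \eqref{admissible}. Let $r\ge1$ in the chordal case, and let $s\ge1$ and $r-s$ be large in the radial case. Then there are positions of the force points and a simple initial segment for which the reverse of the inequality in Theorem~\ref{thm3} holds, with a constant $c>0$ independent of $r$ and $s$.
\end{theorem}

We do not determine the best constants, nor their behavior as $\kappa\to0$.

To escape, the curve must hit one of the crosscuts that make up a circle. The proof in \cite{FL} bounds each hitting probability by the power $4a-1$ of an excursion measure and then sums, which requires $4a-1\ge1$. We first gather the crosscuts into groups, and use the boundary estimate once for each group. The groups come from two classical ideas, Pfluger's relation between extremal length and capacity \cite[Chapter 9]{Pom} and Cartan's covering lemma \cite[Lecture 11]{Levin}. The outcome, Proposition~\ref{mainprop}, bounds the probability of hitting any union of crosscuts in terms of one extremal distance. For a single crosscut and chordal \SLEk\ such a bound appears in \cite{RZ}. Other capacity criteria for SLE hitting probabilities, which we do not use, are studied in \cite{Cap}.

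We also need a one-point boundary estimate that is uniform in the force points. For chordal \SLEk\ this is due to Alberts and Kozdron \cite{AK}, and the radial and two-sided radial cases are treated in \cite{Lcont,FL}. With force points, the chordal exponents and the underlying martingale are those of Miller and Wu \cite{MW}; see also \cite{WW,Zhan}. We modify this martingale to get a supermartingale that handles all of the processes at once.

\section{Definitions and notation}\label{defs}

Constants $c$, and those implicit in $\asymp$, may change from line to line. They depend on $\kappa,\mu,\underline\rho$, but never on the positions of the force points. An inequality $dA\le dA'$ means that $A'-A$ is nondecreasing.

We let $(D,z_0,w_0)$ be $(\Half,0,\infty)$ in the chordal case and $(\D,1,0)$ in the radial case. Put $\omega(y)=1/y$ in the first case and $\omega(y)=\cot y$ in the second. The Loewner equation is
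\[
\p_tg_t(z)=a\,\omega(g_t(z)-U_t),\qquad g_0(z)=z .
\]
In the radial case $g_t$ is the lift, under $z\mapsto e^{2iz}$, of the conformal map that removes $\gamma_t$ from $\D$. We write $\hat\gamma_t=\{z:e^{2iz}\in\gamma_t\}$ in the radial case and $\hat\gamma_t=\gamma_t$ in the chordal case. The driving function and the force points satisfy $U_0=0$, $V^j_0=v_j$ and
\begin{equation}\label{sde}
\begin{gathered}
dU_t=b_t\,dt+dB_t,\qquad b_t=\mu-\frac a2\sum_j\rho_j\,\omega(V^j_t-U_t),\\
dV^j_t=a\,\omega(V^j_t-U_t)\,dt,
\end{gathered}
\end{equation}
where $B$ is a standard Brownian motion and $\mu=0$ in the chordal case. The force points may collide with $U$, but they keep their order and do not cross it. In the radial case $U\le V^1\le\dots\le V^n\le U+\pi$, and we call all of them right force points. Since $\omega$ is decreasing, the distance between two right force points does not increase. Coincident ones may therefore be treated as a single point.

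Under \eqref{admissible} the process exists for all time, is unique in law, is generated by a continuous curve, and has the domain Markov property. See \cite{MS1} for the chordal case and \cite{MS4} for the radial case with one force point. The general radial process is a concatenation of pieces that are absolutely continuous with respect to chordal ones, by \cite{SW}.

Let $T_x$ be the swallowing time of a real point $x$. Fix $x>0$, with $x<\pi$ in the radial case, and let $t<T_x$. The unswallowed points of $(0,\infty)$, respectively $(0,\pi)$, form an interval. We denote its image under $g_t$ by $(O_t,O_t')$, so that $O_t'=\infty$ in the chordal case. All right force points lie in $[O_t,O'_t]$. The process $O$ is continuous, it follows the Loewner flow while $O>U$, and $g_t(x)-O_t$ is nonincreasing. Thus $O-U$ is a semimartingale with quadratic variation $t$, its zero set has Lebesgue measure zero, and
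\begin{equation}\label{Oeq}
dO_t\ge a\,\omega(O_t-U_t)\,dt,\qquad\text{with equality while }O_t>U_t .
\end{equation}
By Schwarz reflection and the Koebe $1/4$ theorem,
\begin{equation}\label{koebe}
\tfrac14\dist(x,\hat\gamma_t)\le\frac{\min\{g_t(x)-O_t,\ O_t'-g_t(x)\}}{g_t'(x)}\le4\dist(x,\hat\gamma_t).
\end{equation}

We write $\lambda_\Omega(A,A')$ for the extremal distance between $A$ and $A'$ in $\Omega$. It is conformally invariant, and we use the following standard facts \cite{Ahl,Bag}.
\begin{itemize}
\item[(E1)] If every curve in $\Omega$ from $A$ to $A'$ crosses a given annulus whose radii have ratio $e^L$, then $\lambda_\Omega(A,A')\ge L/2\pi$. If $\Omega\subset\Half$ and the annulus is centered at $0$, then $\lambda_\Omega(A,A')\ge L/\pi$.
\item[(E2)] Let $A,A'\subset\ol D$ be disjoint finite unions of closed arcs, and let $*$ denote reflection in $\p D$. The extremal distance between $A\cup A^*$ and $A'\cup A'^*$ in the sphere is $\lambda_D(A,A')/2$.
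\item[(E3)] Let $\Omega\subsetneq\C$ be open with simply connected components, and let $G$ be its Green's function, with $G(z,w)\sim-\log|z-w|$ as $w\to z$. If $F\subset\Omega$ is a finite union of nondegenerate continua, there is a probability measure $m$ on $F$ with
\[
\int G(z,w)\,m(dw)=2\pi\,\lambda_\Omega(F,\p\Omega)\qquad\text{for all }z\in F.
\]
\end{itemize}

\section{Boundary intersection estimates}\label{main}

We begin with the estimate at one point. In the chordal case, call $\xi\in\R\sm\{0\}$ \emph{exposed} if every force point on the same side of $0$ as $\xi$ satisfies $|v_j|\ge|\xi|$.

\begin{proposition}\label{onepoint}
There is $c<\infty$ such that for all finite $\xi\in\p D\sm\{z_0\}$ and all $\epsilon>0$,
\[
\Prob\{\dist(\xi,\gamma)\le\epsilon\,|\xi-z_0|\}\le c\,\epsilon^{\beta(\rho_*)} .
\]
If $\gamma$ is chordal and $\xi$ is exposed, $\beta(\rho_*)$ may be replaced by $\nu(\rho_*)$.
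\end{proposition}

The proof is in Section~\ref{sec-onepoint}. The next lemma, proved in Section~\ref{sec-cover}, is deterministic. Write $\size(E)=\diam(E)/\dist(z_0,E)$.

\begin{lemma}\label{cover}
For every $p>0$ there is $c_p<\infty$ such that the following holds. Let $\tilde\gamma$ be a simple curve in $D$ from $z_0$ to $w_0$, let $A$ be a finite union of crosscuts of $D$, and suppose that $\lambda=\lambda_D(A,\tilde\gamma)\ge c_p$. Then the crosscuts can be divided into groups, with unions $E_1,\dots,E_l$, such that
\[
\sum_{i=1}^l\size(E_i)^p\le c_p\,e^{-\pi p\lambda}.
\]
\end{lemma}

\begin{proposition}\label{mainprop}
There is $c<\infty$ such that if $\tilde\gamma$ is a simple curve in $D$ from $z_0$ to $w_0$, $\eta_1,\eta_2,\ldots$ are crosscuts of $D$, and $\lambda=\lambda_D(\bigcup_j\eta_j,\tilde\gamma)$, then
\[
\Prob\Bigl\{\gamma\cap\bigcup_j\ol{\eta_j}\ne\emptyset\Bigr\}\le c\,e^{-\pi\beta(\rho_*)\lambda}.
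\]
If $\gamma$ is chordal and each $\eta_j$ has an exposed endpoint, $\beta(\rho_*)$ may be replaced by $\nu(\rho_*)$.
\end{proposition}

\begin{proof}
We may assume that $\lambda$ is large. Discarding crosscuts does not decrease $\lambda$, so by monotone convergence we may assume that there are finitely many. Apply Lemma~\ref{cover} with $p$ equal to the claimed exponent. In each group choose an endpoint $\xi_i$ of a crosscut, exposed if possible. If $\gamma$ meets $\ol{E_i}$, then $\dist(\xi_i,\gamma)\le\size(E_i)\,|\xi_i-z_0|$. Now use Proposition~\ref{onepoint} and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}, chordal case]
Assume that $r\ge2$, and let $T=\tau_0$. The unbounded component $H$ of $\Half\sm\gamma_T$ contains $\Half\sm\ol\D$. Let $\tilde\gamma$ be a simple curve in $\Half\sm\ol\D$ from $\gamma(T)$ to $\infty$. The point $\gamma(T)$ has not been visited earlier, so it is a single prime end of $H$, and $g_T(\tilde\gamma)$ starts at $U_T$. Let $\eta_1,\eta_2,\ldots$ be the components of $H\cap C_{r-1}$. By (E1),
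\[
\lambda_H\Bigl(\bigcup_j\eta_j,\tilde\gamma\Bigr)\ge\frac{r-1}{\pi}.
\]

Suppose that $\gamma[T,\infty)$ meets $C_r$. Since capacity increases strictly, the times at which $\gamma(t)\in H$ are dense in $[T,\infty)$. Hence $\gamma[T,\infty)$ contains a point $z\in H\cap\D_{r-1}$. A polygonal path in $H$ from $z$ to $\tilde\gamma$, transversal to $C_{r-1}$, crosses this circle an odd number of times. It therefore crosses some $\eta_j$ an odd number of times, and this crosscut separates $z$ from $\tilde\gamma$. So the image under $g_T$ of the remaining curve meets the closure of $g_T(\eta_j)$.

Both endpoints of $g_T(\eta_j)$ are on the same side of $U_T$, say the right. The interval $(O_T,\infty)$ is the image of a part of $(0,\infty)$, and at most one end of $\eta_j$ lies on $(0,\infty)$. Hence one endpoint of $g_T(\eta_j)$ lies in $(U_T,O_T]$, and it is exposed for the process restarted at time $T$. The domain Markov property and Proposition~\ref{mainprop} give the result.
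\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}, radial case with $n\le1$]
Assume that $r\ge s+2$. The component $H$ of $\D\sm\gamma_{\tau_r}$ containing $0$ contains $\D_r$. Let $\tilde\gamma$ be the segment from $\gamma(\tau_r)$ to $0$, and let $\eta_1,\eta_2,\ldots$ be the components of $H\cap C_{s+1}$. By (E1),
\begin{equation}\label{radlambda}
\lambda_H\Bigl(\bigcup_j\eta_j,\tilde\gamma\Bigr)\ge\frac{r-s-1}{2\pi}.
\end{equation}
As above, if $\gamma[\tau_r,\infty)$ meets $C_s$, then the image of the remaining curve meets the closure of the image of some $\eta_j$. Proposition~\ref{mainprop} bounds the probability of this by $c\,e^{-(r-s)\beta(\rho_*)/2}$. When $n\le1$ we have $\rho_*=\bar\rho\wedge0$.
\end{proof}

These two cases include Theorems~\ref{thm1} and~\ref{thm2}. The radial case with $n\ge2$ is completed in Section~\ref{sec-merge}.

\section{Proof of Lemma \ref{cover}}\label{sec-cover}

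The idea is that a large extremal distance forces the equilibrium measure to be concentrated near every point of $A$. The total mass is one, so few disks are needed to cover $A$.

Since $\lambda>0$, the closures of $A$ and $\tilde\gamma$ are disjoint. Let $F$ be the union of $\ol A$ and its reflection in $\p D$. Let $\Omega$ be the complement of the union of the closure of $\tilde\gamma$ and its reflection. This union is a continuum containing $z_0$ and $\infty$, so the components of $\Omega$ are simply connected. By (E2) and (E3), there is a probability measure $m$ on $F$ with
\begin{equation}\label{equilibrium}
\int G(z,w)\,m(dw)=\pi\lambda,\qquad z\in F.
\end{equation}

The conformal radius of $\Omega$ at $z$ is at most $4|z-z_0|$. If $u=e^{-G(z,w)}\le1/2$, the growth theorem gives
\[
|z-w|\le4|z-z_0|\,\frac u{(1-u)^2}\le16\,u\,|z-z_0|.
\]
Hence for all $z,w\in\Omega$,
\begin{equation}\label{greenbound}
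G(z,w)\le\log16+\log^+\frac{|z-z_0|}{|z-w|}.
\end{equation}

Let $q=p\wedge1$ and $\delta=32\,e^{1/q-\pi\lambda}$. We may assume that $\delta$ is small. Let $\mathcal B(z,t)$ be the open disk of radius $t|z-z_0|$ about $z$. We claim that for each $z\in F$ there is $t\in(0,\delta]$ with
\begin{equation}\label{heavy}
m(\mathcal B(z,t))>(t/\delta)^q .
\end{equation}
If not, then \eqref{equilibrium} and \eqref{greenbound} give the contradiction
\[
\pi\lambda\le\log16+\int_0^1m(\mathcal B(z,t))\,\frac{dt}t\le\log16+\frac1q+\log\frac1\delta=\pi\lambda-\log2 .
\]

Finitely many disks satisfying \eqref{heavy} cover $F$. By Vitali's lemma, we can choose disjoint ones $\mathcal B(z_k,t_k)$, $k\ge1$, such that the disks $\mathcal B(z_k,3t_k)$ cover $F$. Then
\[
\sum_k(t_k/\delta)^q\le1,\qquad\text{and hence}\qquad\sum_kt_k\le\delta .
\]
On $\mathcal B(z_k,3t_k)$ the oscillation of $\log|z-z_0|$ is at most $c\,t_k$. Therefore $|z-z_0|$ varies by a bounded factor on each connected component of the union of these disks. It follows that the size of a component is at most $c$ times the sum of the $t_k$ that belong to it.

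Each crosscut lies in one component, and we group the crosscuts accordingly. Then $\size(E_i)\le c\,\delta$, and since $q\le1$,
\[
\sum_i\size(E_i)^p\le c\,\delta^{p-q}\sum_i\size(E_i)^q\le c\,\delta^{p-q}\sum_kt_k^q\le c\,\delta^p.
\]
This proves the lemma.\qed

\section{Proof of Proposition \ref{onepoint}}\label{sec-onepoint}

Fix $x>0$, with $x<\pi$ in the radial case. Let $\nu=\nu(\rho_*)$. Let $\beta=\nu$ if $\gamma$ is chordal and $x$ is exposed, and $\beta=\beta(\rho_*)$ otherwise. For $t<T_x$ put
\begin{gather*}
X=g_t(x)-U_t,\qquad Y=g_t(x)-O_t,\qquad Z=O_t-U_t,\qquad W=\max_{t'\le t}X_{t'},\\
\Upsilon=\frac Y{g_t'(x)},\qquad J=\frac YX,\qquad \zeta=\frac1Z-\frac1X\ge0 .
\end{gather*}
We will prove that
\begin{equation}\label{goal}
\Prob\{\Upsilon_t\le\epsilon\text{ for some }t<T_x\}\le c\,(\epsilon/x)^\beta .
\end{equation}

This implies the proposition. Indeed, suppose that $\dist(x,\hat\gamma)\le\epsilon$, where $2\epsilon<\dist(x,\hat\gamma_0)$. Then $\dist(x,\hat\gamma_t)\le2\epsilon$ for some $t<T_x$, since otherwise the half-disk of radius $2\epsilon$ about $x$ is swallowed along with $x$ and is never entered. By \eqref{koebe}, at this time either $\Upsilon_t\le8\epsilon$ or, in the radial case, $(O_t'-g_t(x))/g_t'(x)\le8\epsilon$. The second event is the mirror image of the first, with $\pi-x$ in place of $x$. Finally, $|e^{2ix}-1|\asymp\min\{x,\pi-x\}$, and negative $x$ in the chordal case is handled by reflection.

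The process $\Upsilon^{-\beta}J^\nu$ is the martingale of \cite{MW} when there is just one suitably placed force point. In general, $U$ has an extra drift that may be singular. We first show that this drift is harmless when $X$ is well below its running maximum.

\begin{lemma}\label{drift}
Let $a'=a(1+\rho_*/2)$. There is a constant $K$ such that, for almost every $t$ at which $X\le W/2$,
\[
a\,\omega(X)-b_t\ge\frac{a'}X-a\Bigl(1-\frac\beta\nu\Bigr)\zeta-\frac KW .
\]
\end{lemma}

\begin{proof}
In the chordal case, let $V$ be a left force point. Then $g_t(x)-V_t$ is nondecreasing and at least $X_t$, so it is at least $W_t$. Hence $U-V\ge W-X\ge W/2$, and $V$ contributes $O(1/W)$ to $b_t$.

In the radial case we claim that $U+\pi-V^j\ge W-X$ for all $j$. If $v_j\le x$, then $V^j\le g_t(x)$ and the claim follows from $W\le\pi$. If $v_j>x$, then $\pi-V^j_t+g_t(x)$ is nondecreasing and at least $X_t$, so it is at least $W_t$. This proves the claim. Thus $X$ and all the $V^j-U$ lie in $[0,\pi-W/2]$. On this interval $\cot y=1/y+O(1/W)$, and also $\mu=O(1/W)$.

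In both cases, let $y_1\le y_2\le\cdots$ be the values of $V^j-U$ for the right force points. Summation by parts gives $\sum_j\rho_j/y_j\ge\rho_*/y_1$. Therefore
\[
a\,\omega(X)-b_t\ge\frac aX+\frac{a\rho_*}{2y_1}-\frac KW .
\]
We always have $y_1\ge Z$, and $y_1\ge X$ if $x$ is exposed. Since $1-\beta(\rho_*)/\nu=-\rho_*/2$, the lemma follows.
\end{proof}

Next we replace $X^{-\nu}$ by a comparable quantity that does not depend on $X$ when $X\ge W/2$. Let
\[
\mathcal L\psi=\tfrac12u^2\psi''+(a'-Ku)\,u\psi'-a\nu\psi .
\]

\begin{lemma}\label{psi}
There is a smooth function $\psi\asymp u^{-\nu}$ on $(0,1]$, constant on $[1/2,1]$, such that $\theta=-u\psi'/\psi$ and $k=-\mathcal L\psi/\psi$ satisfy
\[
0\le\theta\le\nu,\qquad k\ge0,\qquad\inf\,(\theta^2+k)>0 .
\]
\end{lemma}

\begin{proof}
We have $\mathcal Lu^{-p}=[Q(p)+Kpu]\,u^{-p}$, where $Q(p)=p(p+1)/2-a'p-a\nu$. Since $\nu=2a+2a'-1$, we have $Q(\nu)=0$. Also $Q(0)<0$ and $Q$ is convex, so $Q<0$ on $[0,\nu)$. Fix $p\in(0,\nu)$ with $p>\nu-1$. Then
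\[
\mathcal L(u^{-\nu}+u^{-p})=K\nu\,u^{1-\nu}+[Q(p)+Kpu]\,u^{-p},
\]
which is negative for small $u$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(0,1/4]$ and to $0$ on $[1/2,1]$. Put
\[
\psi=\chi\cdot(u^{-\nu}+u^{-p})+A .
\]
As $\mathcal LA=-a\nu A$, for large $A$ we have $\mathcal L\psi<0$ on all of $(0,1]$. For large $A$ we also have
\[
\nu\psi+u\psi'=(\nu-p)\chi\,u^{-p}+u\chi'\cdot(u^{-\nu}+u^{-p})+\nu A\ge0,
\]
so $0\le\theta\le\nu$. Finally, $k$ is continuous and positive, and $\theta\to\nu$ as $u\to0$.
\end{proof}

Let $f=W^{-\nu}\psi(X/W)$, so that $f\asymp X^{-\nu}$, and evaluate $\theta$ and $k$ at $X/W$. Recall that $dX=(a\,\omega(X)-b_t)\,dt-dB$. The process $W$ increases only when $X=W$, and there $f$ is decreasing in $W$. Moreover $\theta=0$ when $X>W/2$. So It\^o's formula, Lemma~\ref{drift} and the bound $\theta\le\nu$ give
\begin{equation}\label{feq}
\frac{df}f\le\frac\theta X\,dB+\Bigl[\frac{a\nu-k}{X^2}+\frac{a(\nu-\beta)\zeta}X\Bigr]dt .
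\end{equation}
Since $\omega'(y)\le-1/y^2$, the Loewner equation and \eqref{Oeq} give
\begin{equation}\label{fveq}
d\log g_t'(x)\le-\frac a{X^2}\,dt,\qquad
d\log Y\le-\frac{a}{XZ}\,dt=-a\Bigl[\frac1{X^2}+\frac\zeta X\Bigr]dt .
\end{equation}
It follows that
\[
\Phi=g_t'(x)^\beta\,Y^{\nu-\beta}f\asymp\Upsilon^{-\beta}J^\nu
\]
is a positive local supermartingale on $[0,T_x)$, with $\Phi_0\asymp x^{-\beta}$. We may assume that $2\epsilon<x$. If $\sigma$ is the first time that $\Upsilon=2\epsilon$, optional stopping gives
\begin{equation}\label{stage1}
\E[J_\sigma^\nu;\ \sigma<T_x]\le c\,(\epsilon/x)^\beta .
\end{equation}
Thus \eqref{goal} follows from the next lemma, which completes the proof of the proposition.

\begin{lemma}
On $\{\sigma<T_x\}$, the conditional probability given $\gamma_\sigma$ that $\Upsilon$ reaches $\epsilon$ before time $T_x$ is at most $c\,J_\sigma^\nu$.
\end{lemma}

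\begin{proof}
For $t\ge\sigma$, and until $\Upsilon$ reaches $\epsilon$, let
\[
S=\log\Bigl(\epsilon^{-1}\min_{t'\le t}\Upsilon_{t'}\Bigr)\in(0,\log2],\qquad v=J/S\ge J .
\]
If $\Upsilon$ reaches $\epsilon$ before $T_x$, then $v\to\infty$. It therefore suffices to bound the probability that $v$ reaches a small constant $v_0\le1/2$. We may assume that $v_\sigma<v_0$, and we stop when $v=v_0$.

Until then $Z\ge X/2$, so \eqref{Oeq} is an equality. The function $-\omega'(y)-y^{-2}$ is nondecreasing, being $0$ or $\csc^2y-y^{-2}$. Hence
\[
-\frac d{dt}\log\Upsilon=\frac aY\int_Z^X[\omega'(X)-\omega'(y)]\,dy
\le\frac aY\int_Z^X\Bigl[\frac1{y^2}-\frac1{X^2}\Bigr]dy=\frac{a\zeta}X\le\frac{2aJ}{X^2}.
\]
This gives $-d\log S\le2av\,X^{-2}dt$. By \eqref{feq} and \eqref{fveq}, the process $R=S^{-\nu}Y^\nu f\asymp v^\nu$ satisfies
\[
\frac{dR}R\le\frac\theta X\,dB+\frac{cv-k}{X^2}\,dt .
\]
Let $\varphi(y)=y-y^{1+1/(2\nu)}$. If $v_0$ is small, then $1/2\le\varphi'(R)\le1$ and $-R\varphi''(R)\asymp v^{1/2}$. The drift of $\varphi(R)$ is then at most $R/X^2$ times
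\[
cv-\tfrac12k-c'v^{1/2}\theta^2\le cv-c''v^{1/2}(\theta^2+k),
\]
with $c',c''>0$. By Lemma~\ref{psi} this is negative if $v_0$ is small enough. So $\varphi(R)\asymp v^\nu$ is a positive local supermartingale, and the probability that $v$ reaches $v_0$ is at most $c\,v_\sigma^\nu\le c\,J_\sigma^\nu$.
\end{proof}

\section{Radial SLE with several force points}\label{sec-merge}

Here we finish the proof of Theorem~\ref{thm3}. Seen from the origin at time $\tau_r$, the force points are so close together that they act as a single point. Comparisons of this kind are familiar for chordal SLE; see for example \cite{Zhan}.

We keep the notation of the radial proof in Section~\ref{main}, and assume that $\delta=e^{-(r-s)/2}$ is small. Map $H$ to $\D$, fixing $0$ and sending the tip to $1$. Let $F$ be the union of the closures of the images of the $\eta_j$. Let $v_1\le\dots\le v_n$ now denote the new positions of the force points, and let $\ell=v_n-v_1$. We claim that
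\begin{equation}\label{cluster}
\ell\le c\,\delta\min\{v_1,\pi-v_1\}.
\end{equation}
If all of $C$ has been swallowed by time $\tau_r$, then $O'-O$ tended to zero as this happened, and so $\ell=0$. Otherwise the force points lie in the image of an arc of $C$. One of the $\eta_j$ separates this arc from $\tilde\gamma$. By \eqref{radlambda} and Lemma~\ref{cover}, the image of that crosscut has size at most $c\,\delta$, which gives \eqref{cluster}.

Let $\Prob$ be the law of the restarted process, and let $\Prob'$ be the law of the process with a single force point of weight $\bar\rho$ at $v_1$. The two agree if $\ell=0$. Otherwise, we combine coincident points and assume that the $v_j$ are distinct. Let $\sigma$ be the first time that $\dist(v_1,\hat\gamma_t)\le100\ell$.

Put $\Delta(\rho)=a\rho^2/8+(2a-1)\rho/4$ and $q=a\Delta(\bar\rho)+a\bar\rho/4-\mu^2/2$. By It\^o's formula (compare \cite{SW}), when $U$ is a Brownian motion the process
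\begin{multline*}
N_t=e^{qt+\mu U_t}\prod_je^{\mu\rho_jV^j_t/2}\,g_t'(v_j)^{\Delta(\rho_j)}\,[\sin(V^j_t-U_t)]^{a\rho_j/2}\\
\times\prod_{i<j}[\sin(V^j_t-V^i_t)]^{a\rho_i\rho_j/4}
\end{multline*}
satisfies $dN_t=b_tN_t\,dU_t$ until a force point is swallowed. Let $N'$ be the corresponding process for $\Prob'$, which has the same $q$. By Girsanov's theorem, before $\sigma\wedge T_{v_1}$ the density of $\Prob$ with respect to $\Prob'$ is $(N_t/N_0)/(N_t'/N_0')$.

During this time $g_t$ is univalent in the disk of radius $100\ell$ about $v_1$, and it omits $U_t$ and $U_t+\pi$ there. The Koebe theorems give
\begin{gather*}
g_t'(v_j)\asymp g_t'(v_1),\qquad\sin(V^j_t-U_t)\asymp\sin(V^1_t-U_t),\\
\sin(V^j_t-V^i_t)\asymp g_t'(v_1)\,(v_j-v_i).
\end{gather*}
Since
\[
\sum_j\Delta(\rho_j)+\sum_{i<j}\frac{a\rho_i\rho_j}4=\Delta(\bar\rho),
\]
the powers of $g_t'(v_1)$ cancel and the density is bounded. If $T_{v_1}<\sigma$, all force points are swallowed together, and afterwards the two processes have the same conditional law. Hence the density is bounded up to time $\sigma$, and
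\[
\Prob\{\gamma\cap F\ne\emptyset\}\le c\,\Prob'\{\gamma\cap F\ne\emptyset\}+c\,\Prob'\{\sigma<\infty\}\le c\,\delta^{\beta(\bar\rho\wedge0)} .
\]
The last inequality uses Proposition~\ref{mainprop} for the first term, and Proposition~\ref{onepoint} with \eqref{cluster} for the second.\qed

\section{Sharpness}

In this section we prove Theorem~\ref{thm4}. We need a lower bound at one point in two particular configurations.

\begin{lemma}\label{lower}
Let $1\le x\le2$. Suppose that a force point of weight $\rho\le0$ starts at $o$, where either $0<o\le x-1/2$ or $o=x$. Suppose that all others start at distance at least $1/2$ from $[0,x]$, modulo $\pi$ in the radial case. Let $\beta=\beta(\rho)$ if $o<x$, and $\beta=\nu(\rho)$ if $o=x$. Then there is $c>0$ such that
\[
\Prob\{\dist(x,\hat\gamma)\le\epsilon\}\ge c\,\epsilon^\beta,\qquad0<\epsilon<1 .
\]
\end{lemma}

\begin{proof}
Let $V$ be the distinguished force point, $\nu=\nu(\rho)$, $X=g_t(x)-U_t$ and $I_t=\int_0^tX^{-1}dt'$. Let $\sigma$ be the first time that one of the following occurs:
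\[
X=x+\tfrac18,\qquad I=\delta,\qquad g_t'(x)/X=4/\epsilon,\qquad t=T_x .
\]
Then $\sigma\le3\delta$, and $g_t(x)$ moves by $O(\delta)$ before time $\sigma$. We fix $\delta$ so small that the other force points stay at distance at least $1/8$ from $U$, modulo $\pi$ in the radial case. Then
\[
dX=\Bigl[\frac aX+\frac{a\rho}{2(V-U)}+O(1)\Bigr]dt-dB .
\]
The integral $\int_0^\sigma(V-U)^{-1}dt$ is bounded, because $o\le V+O(\delta)$ and $V\le g_t(x)$ bound the displacement of $V$. For a large constant $L$, let
\[
M=g_t'(x)^\beta\,(g_t(x)-V)^{\nu-\beta}\,X^{-\nu}\,e^{-LX}\le\bigl(g_t'(x)/X\bigr)^\beta,
\]
omitting the second factor if $o=x$. In It\^o's formula the terms of order $X^{-2}$ and $X^{-1}(V-U)^{-1}$ cancel, and
\[
\frac{dM}M=\Bigl(\frac\nu X+L\Bigr)dB+O_L\Bigl(\frac1X+\frac1{V-U}\Bigr)dt .
\]
So up to time $\sigma$, the stochastic exponential $\mathcal M$ of $\int(\nu/X+L)\,dB$ is comparable to $M$. In particular it is a martingale bounded by $c_L\,\epsilon^{-\beta}$.

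Let $d\Q=\mathcal M_\sigma\,d\Prob$. Since $V-U\le X$ and $\rho\le0$, there is a $\Q$-Brownian motion $\tilde B$ with
\[
dX\le\Bigl[\frac{1/2-a-\nu/2}X+c-L\Bigr]dt-d\tilde B ,
\]
where $c$ does not depend on $L$. We have $1/2-a-\nu/2<1/4$. For large $L$, the drift of $X^{1/2}$ is therefore at most
\[
-c'\,(X^{-3/2}+LX^{-1/2})\le-c'\sqrt L\,/X,
\]
with $c'>0$ independent of $L$. Hence
\[
\Q\{X_\sigma=x+\tfrac18\}\le\sqrt{16/17},\qquad\E_\Q[I_\sigma]\le c/\sqrt L .
\]
If $\sigma=T_x$, then $X\to0$, and so $g_t'(x)\to0$. This forces $\int_0^\sigma X^{-2}dt=\infty$ and $\mathcal M_\sigma=0$, an event of $\Q$-probability zero.

Fixing $L$ large, we conclude that $g_t'(x)/X$ reaches $4/\epsilon$ by time $\sigma$ with $\Q$-probability bounded below. The $\Prob$-probability of this event is then at least $c\,\epsilon^\beta$. On it, \eqref{koebe} gives $\dist(x,\hat\gamma)\le\epsilon$.
\end{proof}

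\begin{proof}[Proof of Theorem~\ref{thm4}]
In the chordal case, we may assume by symmetry that $\rho_*$ is the total weight of the first $k\ge0$ right force points. Place these at $e^{-r}/2$, the other right force points at $2$, and the left ones at $-3$. Take the initial segment to be the straight line from $0$ to $e^{i(\pi-\vartheta)}$. As $\vartheta\to0$, the map that removes this segment tends to the identity away from $[-1,0]$, and the image of the tip tends to $-1$. For small $\vartheta$ we can apply Lemma~\ref{lower} with $o=x$ close to $1+e^{-r}/2$, with $\rho=\rho_*$, and with $\epsilon=e^{-r}/4$. This shows that the curve reaches $C_r$ with probability at least $c\,e^{-r\nu(\rho_*)}$.

In the radial case, start all force points at one point of $C\sm\{1\}$. Let $R=e^{1/2-s}$ and $\epsilon=e^{-r}/R$. Consider the following simple curve. It runs along the real axis from $1$ to $2e^{-r}$, and then follows a short circular arc to the ray of angle $-\vartheta$. It goes out along this ray to the circle of radius $R$, clockwise around this circle to the ray of angle $\vartheta$, and in along that ray to $C_r$.

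As $\vartheta\to0$, the slit domain converges to $R\D\sm[e^{-r},R)$. The unit circle can be reached from $0$ only through a thin channel, whose mouth shrinks to the point $2e^{-r}$ on the lower side of the slit. With $\phi(z)=z/(1+z)^2$, the conformal map $h$ from the limit domain to $\D$ that fixes $0$ and sends the tip to $1$ is given by
\[
\phi(h(z))=\frac{\phi(z/R)}{4\phi(\epsilon)}.
\]
Two facts follow from this formula. First, the image $e^{2io}$ of the mouth satisfies $\cos^2o=\phi(\epsilon)/\phi(2\epsilon)$, which is close to $1/2$ when $r-s$ is large. Second, for a small constant $c>0$, the points within $c\sqrt\epsilon$ of $-1$ are images of points near $-R$, which lie outside $C_s$. Both facts persist for small $\vartheta$, by convergence of harmonic measure and Schwarz reflection near $-R$.

By using either this curve or its mirror image, we can make $o$ close to $\pi/4$ or close to $3\pi/4$, as we wish. We apply Lemma~\ref{lower} with $x=\pi/2$. If $\bar\rho<0$, we take $o$ near $\pi/4$ and $\rho=\bar\rho$. If $\bar\rho\ge0$, we take $o$ near $3\pi/4$ and let the distinguished point be an extra force point of weight $0$ at $x$. In both cases the curve reaches $C_s$ with probability at least $c\,\epsilon^{\beta(\bar\rho\wedge0)/2}$. Since $\epsilon\asymp e^{-(r-s)}$, this proves the theorem.
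\end{proof}

\end{document}
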